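# Reciprocal classes of random walks on graphs: a proof by integrating factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conforti and Léonard characterized the mixtures of bridges of a Markov walk on a graph by two families of "reciprocal characteristics". We give a short elementary proof. An integrating factor at each vertex turns a jump intensity $k$ into a reduced intensity $\hat k$. The arc characteristic is the logarithmic derivative of $\hat k$, the closed-walk characteristic is its product around a closed walk, and the density of a bridge is proportional to its product along the path. Both directions of the theorem then come down to an equality of reduced intensities.

## 1. The theorem

### Setting

The setting is that of [CL]. Let $(\mathcal X,\to)$ be a countable directed graph that is symmetric, connected, without loops and of bounded degree.

Let $\Omega$ be the set of right-continuous paths $[0,1]\to\mathcal X$ with finitely many jumps, all along arcs and at times in $(0,1)$. Let $X$ be the canonical process and $\Omega^{xy}=\{X_0=x,\ X_1=y\}$. A *random walk* is a probability measure $Q$ on $\Omega$. Its *bridges* are the measures $Q^{xy}=Q(\cdot\mid\Omega^{xy})$, defined when $Q(\Omega^{xy})>0$.

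Put $T_0=0$, and let $T_n$ be the time of the $n$-th jump, with $T_n=\infty$ if there is none. Put $Z_n=X_{T_n}$ when $T_n<1$. Let $\mathcal G_n$ be generated by $X_0$ and the times and destinations of the first $n$ jumps.

Let $k(t,z\to z')\ge0$ be continuous in $t\in(0,1)$, and write $\bar k(t,z)=\sum_{z':z\to z'}k(t,z\to z')$. A random walk $Q$ *has intensity* $k$ if $k$ is the hazard rate of its next jump. That is, for every $n\geq 0$, when $(T_n,Z_n)=(s,z)$,

$$
Q(T_{n+1}\in dt,\ Z_{n+1}=z'\mid\mathcal G_n)=k(t,z\to z')\,Q(T_{n+1}>t\mid \mathcal G_n)\,dt,\qquad s<t<1. \tag{1}
$$

In [CL] this notion is phrased as a martingale problem. The equivalence of the two definitions is classical [J], and the appendix proves it for completeness.

Fix a reference intensity $j$ that is positive and $C^1$ in $t\in[0,1]$, with $\sup\bar j<\infty$. Let $R^x$ be the random walk from $x$ with intensity $j$, and let $R^{xy}$, $x,y\in\mathcal X$, be the bridges of these walks. The *reciprocal class* $\mathcal R(j)$ is the set of mixtures of the $R^{xy}$. Thus $P\in\mathcal R(j)$ exactly when $P^{xy}=R^{xy}$ for every bridge of $P$.

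For an arc $a=(z\to z')$ and a closed walk $\mathbf c$ with arcs $a_1,\dots,a_n$, the *reciprocal characteristics* are

$$
\chi_{\rm a}[k](t,a)=\partial_t\log k(t,a)+\bar k(t,z')-\bar k(t,z),
\qquad
\chi_{\rm c}[k](t,\mathbf c)=\prod_{i=1}^n k(t,a_i).
$$

Let $\mathcal T$ be a spanning tree, taken with both orientations of its edges. A *$\mathcal T$-basis* consists of the following closed walks:

- all walks $z\to z'\to z$;
- for each edge outside $\mathcal T$, one of its two orientations followed by the simple return walk in $\mathcal T$.

**Theorem 1** ([CL, Theorem 2.4]). *A random walk $P$ belongs to $\mathcal R(j)$ if and only if every bridge $P^{xy}$ satisfies the following conditions.*

*(i) $P^{xy}$ is Markov, $P^{xy}\ll R^{xy}$, and $P^{xy}$ has an intensity $k=k^{xy}$ that is differentiable and positive on $(0,1)$.*

*(ii) For some spanning tree $\mathcal T$, $\chi_{\rm a}[k]=\chi_{\rm a}[j]$ on $(0,1)\times\mathcal T$.*

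*(iii) For some $\mathcal T$-basis $\mathcal C$, $\chi_{\rm c}[k]=\chi_{\rm c}[j]$ on $(0,1)\times\mathcal C$.*

*Moreover, if $P\in\mathcal R(j)$, then $k$ is positive and $C^1$ on $[0,1)$, and both identities hold on $[0,1)$ for all arcs and all closed walks.*

### Previous work

The only proof I know for general graphs is that of [CL]. For necessity, it identifies the intensity of a bridge using the backward Kolmogorov equation, a Hamilton–Jacobi–Bellman (HJB) equation, Itô's formula and Girsanov's theorem. For sufficiency, it takes four steps:

1. It controls the stopping time in Girsanov's formula.
2. It extends (iii) to all closed walks by a cycle-space lemma, and then extends (ii) to all arcs.
3. It builds a time-dependent potential solving the HJB equation and applies Itô's formula on $[0,t]$.
4. It lets $t\uparrow1$, using $L^1$ convergence of densities and the germ $\sigma$-field at time $1$.

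Several ideas used below have precedents. The integrating factor for holding rates is classical [F], and formula (5) is a form of Doob's $h$-transform [D]. For counting processes, time primitives of the rates appear in [CLMR, §1], alongside the formulas of Girsanov and Itô. The product form of the bridge density for counting processes is [C1, Lemma 3.1], where it is derived from a duality formula. For time-homogeneous walks of constant speed, [C2] expresses bridge densities through closed-walk characteristics. Fixing constants along a spanning tree is familiar from Kolmogorov's reversibility criterion.

### What is new

The contribution is the proof in Section 2. It shows that both directions amount to one identity, $\hat k=\hat j$, for a suitable choice of one integration constant per vertex.

The proof uses only Tonelli's theorem and the scalar equation $S'=-\bar kS$. It needs no Girsanov theorem, Itô formula, HJB equation, cycle-space lemma or convergence of densities. The singularity of the bridge intensity at time $1$ is absorbed in a normalizing constant.

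The proof of sufficiency does not use the Markov or absolute continuity assumptions in (i). The bounds on the degree and on $\bar j$ are used only through local finiteness of the graph and existence of the walks $R^x$.

Section 3, which is not needed for Theorem 1, derives the short-time results of [CL] from the same formula.

## 2. Proof of Theorem 1

### The reduced intensity

For each vertex $z$, choose any primitive $K(\cdot,z)$ of $\bar k(\cdot,z)$ on $(0,1)$. Define

$$
\hat k(t,z\to z')=e^{-K(t,z)}\,k(t,z\to z')\,e^{K(t,z')}.
$$

Whatever the choice of primitives,

$$
\chi_{\rm a}[k](t,a)=\partial_t\log\hat k(t,a),
\qquad
\chi_{\rm c}[k](t,\mathbf c)=\prod_{i=1}^n\hat k(t,a_i). \tag{2}
$$

The second identity holds because the exponentials cancel around a closed walk. For $j$ we always use the primitives $\int_0^t\bar j(r,z)\,dr$, so that $\hat j$ is positive and $C^1$ on $[0,1]$.

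A path $\omega$ consists of a walk $z_0\to\dots\to z_n$, with arcs $a_1,\dots,a_n$, together with jump times $t_1<\dots<t_n$. Let $d\omega$ be Lebesgue measure $dt_1\cdots dt_n$, summed over all walks. Each constant path has mass $1$. Put

$$
W_{\hat k}(\omega)=\prod_{i=1}^n\hat k(t_i,a_i).
$$

**Lemma 2.** *If $Q$ starts at $x$ and has intensity $k$, then each bridge $Q^{xy}$ is a constant multiple of $W_{\hat k}\,d\omega$ on $\Omega^{xy}$.*

*Proof.* Condition on $\mathcal G_n$, with $(T_n,Z_n)=(s,z)$, and let $S(t)=Q(T_{n+1}>t\mid\mathcal G_n)$. Summing (1) over $z'$ gives $S'=-\bar k(\cdot,z)S$ on $(s,1)$, and $S(s+)=1$. Hence

$$
S(t)=\alpha_n e^{-K(t,z)},\qquad s<t<1. \tag{3}
$$

Here $\alpha_n=e^{K(s,z)}$ if $n\ge1$, and $\alpha_0$ is a positive constant.

By (1), the next jump has density $\alpha_ne^{-K(t,z)}k(t,z\to z')$. The probability of no further jump is $\alpha_n\beta(z)$, where $\beta(z)=\lim_{t\uparrow1}e^{-K(t,z)}$ exists by monotonicity. Multiplying these conditional laws, we find that the density of $Q$ at $\omega\in\Omega^{xy}$ is

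$$
\alpha_0\Big(\prod_{i=1}^n e^{-K(t_i,z_{i-1})}\,k(t_i,a_i)\,e^{K(t_i,z_i)}\Big)\beta(y)=\alpha_0\,\beta(y)\,W_{\hat k}(\omega).\qquad\square
$$

### Sufficiency

Suppose that $P^{xy}$ satisfies (i)–(iii). Call an arc $a$ *good* if $\hat k(\cdot,a)=\hat j(\cdot,a)$ on $(0,1)$.

Choose a root for $\mathcal T$. By adding a constant to $K(\cdot,z')$ we can multiply $\hat k(\cdot,z\to z')$ by any positive number. So, working outward from the root, we can choose the primitives so that $\hat k(\frac12,a)=\hat j(\frac12,a)$ for every arc $a$ of $\mathcal T$ pointing away from the root. By (ii) and (2), these arcs are good.

By (iii) and (2), if all arcs but one of a walk in $\mathcal C$ are good, then so is the remaining one. Applied to the walks $z\to z'\to z$, this shows that the reverse of a good arc is good. Hence all arcs of $\mathcal T$ are good. Applied to the other walks in $\mathcal C$, it shows that each edge outside $\mathcal T$ has one good orientation, and therefore two.

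Thus $\hat k=\hat j$. By Lemma 2, applied to $P^{xy}$ and to $R^x$, the probability measures $P^{xy}$ and $R^{xy}$ are multiples of the same measure. They are therefore equal. $\square$

### Necessity

If $P\in\mathcal R(j)$, then $P^{xy}=R^{xy}$, so it suffices to check (i)–(iii) for $R^{xy}$. Absolute continuity is trivial.

By Lemma 2, $R^{xy}$ is the normalization of $W_{\hat j}\,d\omega$ on $\Omega^{xy}$. On the event $\{X_t=z\}$, cutting the path at time $t$ factors this measure into a past part and a future part. Hence $R^{xy}$ is Markov.

For $0\le s<1$, let $H(s,z)$ be the total weight of the paths from $z$ at time $s$ to $y$ at time $1$:

$$
H(s,z)=\sum_{\substack{\text{walks }a_1,\dots,a_n\\ \text{from }z\text{ to }y}}\ \int_{s<t_1<\dots<t_n<1}\ \prod_{i=1}^n\hat j(t_i,a_i)\,dt_1\cdots dt_n .
$$

The empty walk contributes $1$ when $z=y$. By connectedness, $H(s,z)>0$. Also $H(s,z)\le H(0,z)$, which is finite by Lemma 2 applied to $R^z$. Splitting at the first jump gives

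$$
H(s,z)=\mathbf 1_{\{z=y\}}+\sum_{z':z\to z'}\int_s^1\hat j(t,z\to z')\,H(t,z')\,dt. \tag{4}
$$

The sum is finite and the integrands are bounded. So each $H(\cdot,z)$ is continuous, and then $C^1$ on $[0,1)$ by (4) again.

Under $R^{xy}$, given $\mathcal G_n$ with $(T_n,Z_n)=(s,z)$, the rest of the path has law $W_{\hat j}\,d\omega/H(s,z)$. The next jump therefore has density $\hat j(t,z\to z')H(t,z')/H(s,z)$, and the event $\{T_{n+1}>t\}$ has probability $H(t,z)/H(s,z)$. So (1) holds with

$$
k(t,z\to z')=\hat j(t,z\to z')\,\frac{H(t,z')}{H(t,z)}. \tag{5}
$$

This intensity is positive and $C^1$ on $[0,1)$. It is the only continuous function satisfying (1), since $R^{xy}$ reaches every vertex arbitrarily early with positive probability.

By (4) and (5), $\bar k=-\partial_t\log H$. We may therefore take $K=-\log H$, and then (5) says exactly that $\hat k=\hat j$. By (2), all characteristics of $k$ and $j$ agree on $[0,1)$. This completes the proof of Theorem 1. $\square$

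## 3. The short-time characterization

A random walk $Q$ is *reciprocal* if, for every $s\le t$, the conditional law of $X_{[s,t]}$ given the path outside $(s,t)$ depends only on $(X_s,X_t)$.

For an arc $a=(z\to z')$ and a closed walk $\mathbf c$ of length $n$ based at $z$, put

$$
\begin{aligned}
A_Q(t,h,a)&=Q\big(\text{the jump occurs by time }t+\tfrac h2\ \big|\ X_t=z,\ X_{t+h}=z',\ \text{exactly one jump in }(t,t+h]\big),\\
B_Q(t,h,\mathbf c)&=Q\big(\text{the jumps in }(t,t+h]\text{ trace }\mathbf c\ \big|\ X_t=X_{t+h}=z\big).
\end{aligned}
$$

We consider the following expansions as $h\downarrow0$:

$$
A_Q(t,h,a)=\tfrac12-\tfrac h8\,\chi_{\rm a}[k](t,a)+o(h), \tag{6}
$$

$$
B_Q(t,h,\mathbf c)=\chi_{\rm c}[k](t,\mathbf c)\,\frac{h^n}{n!}+o(h^n). \tag{7}
$$

**Theorem 3** ([CL, Theorem 2.7 and Corollary 2.10]).

*(a) Every $P\in\mathcal R(j)$ is reciprocal. It satisfies (6) and (7) with $k=j$ for all arcs, all closed walks and all $t\in(0,1)$. The same holds at $t=0$ when $P(X_0=z)>0$.*

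*(b) Conversely, let $P$ be reciprocal, and suppose that each bridge of $P$ has a differentiable intensity. Suppose that, for all $t\in(0,1)$, $P$ satisfies (6) on a spanning tree $\mathcal T$ and (7) on a $\mathcal T$-basis, both with $k=j$. Then $P\in\mathcal R(j)$.*

*Proof.* Let $Q$ be any mixture of the normalized measures $W_{\hat k}\,d\omega$ on the sets $\Omega^{xy}$. Cut the path at $t$ and $t+h$. Given the path outside $(t,t+h)$, the path inside has law proportional to $W_{\hat k}\,d\omega$ on the paths from $X_t$ to $X_{t+h}$. In particular, $Q$ is reciprocal. We compute $A_Q$ and $B_Q$ when their conditioning events have positive probability.

Suppose that $f=\hat k(\cdot,a)$ is positive and differentiable at $t$. Then

$$
A_Q=\frac{\int_t^{t+h/2}f}{\int_t^{t+h}f}
=\frac{\frac12f(t)+\frac h8f'(t)+o(h)}{f(t)+\frac h2f'(t)+o(h)}
=\frac12-\frac h8\,\frac{f'(t)}{f(t)}+o(h).
$$

By (2), this is (6).

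Since the constant path has weight $1$,

$$
B_Q=q_h\int_{t<t_1<\dots<t_n<t+h}\ \prod_{i=1}^n\hat k(t_i,a_i)\,dt_1\cdots dt_n,
$$

where $q_h$ is the probability of no jump in $(t,t+h]$ given $X_t=X_{t+h}=z$. Right-continuity of paths gives $q_h\to1$. Continuity of $\hat k$ and (2) now give (7), without any positivity assumption on $k$.

Taking $k=j$ and using Lemma 2 proves (a).

For (b), let $Q=P^{xy}$ have intensity $k$. By Lemma 2, the calculations above apply to $Q$. Since $P$ is reciprocal, $A_Q=A_P$ and $B_Q=B_P$ whenever the left sides are defined.

We first check that $k>0$. Suppose that $k$ is positive on $(0,1)$ along some walk from $x$ to $z$, possibly the empty walk. By (1) and (3), $Q(X_t=z)>0$ for every $t\in(0,1)$. Comparing (7) for $Q$ and for $P$ on the walk $z\to z'\to z$ gives

$$
k(t,z\to z')\,k(t,z'\to z)=j(t,z\to z')\,j(t,z'\to z)>0.
$$

So $k$ is positive on every arc leaving $z$. By induction and connectedness, $k$ is positive on all arcs.

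Now $W_{\hat k}>0$, so all the conditioning events have positive $Q$-probability when $0<t<t+h<1$. Comparing (6) and (7) for $Q$ and for $P$ gives (ii) and (iii). The sufficiency proof in Section 2 then gives $P^{xy}=R^{xy}$. $\square$

## Appendix. The two definitions of intensity agree

In [CL], $Q$ has intensity $k$ if, for every finitely supported $u:\mathcal X\to\mathbb R$, the process

$$
M^u_t=u(X_t)-u(X_0)-\int_0^t\sum_{z':X_r\to z'}k(r,X_r\to z')\,\big(u(z')-u(X_r)\big)\,dr
$$

is a local martingale for the canonical filtration $(\mathcal F_t)$.

For $n\ge0$ and $a=(z\to z')$, put

$$
D^{n,a}_t=\mathbf 1_{\{T_n<1,\,Z_n=z\}}\Big(\mathbf 1_{\{T_{n+1}\le t,\ Z_{n+1}=z'\}}-\int_0^t\mathbf 1_{\{T_n\le r<T_{n+1}\}}\,k(r,a)\,dr\Big).
$$

In integrated form, (1) says that $E_Q[\mathbf 1_GD^{n,a}_t]=0$ for all $n$, $a$, $t$ and $G\in\mathcal G_n$.

*The martingale property implies (1).* We may assume that $G\subset\{T_n<1,\ Z_n=z\}$. With $u=\mathbf 1_{\{z'\}}$, the process

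$$
\mathbf 1_GD^{n,a}_t=\mathbf 1_G\big(M^u_{t\wedge T_{n+1}}-M^u_{t\wedge T_n}\big)
$$

is a local martingale. It is the difference of two nondecreasing processes started at $0$, the first of which is bounded by $1$. By localization and monotone convergence, the two have the same expectation at each time.

*Condition (1) implies the martingale property.* Let $s<t$ and $F\in\mathcal F_s$, and write $D=D^{n,a}$. On $\{s<T_{n+1}\}$, the path up to time $s$ is determined by $X_0$ and the first $n$ jumps, so $F$ agrees there with some $G\in\mathcal G_n$. Off this event, $D_t=D_s$. Hence

$$
E_Q[\mathbf 1_F(D_t-D_s)]=E_Q[\mathbf 1_G(D_t-D_s)]=0,
$$

and $D$ is a martingale. Therefore

$$
M^u_{t\wedge T_N}=\sum_{n<N}\ \sum_{a=(z\to z')}\big(u(z')-u(z)\big)D^{n,a}_t
$$

is a finite sum of martingales. Since $T_N\uparrow\infty$, the process $M^u$ is a local martingale. $\square$
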